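\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,times}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\mpd}{\textsc{Mutual Planar Duality}\xspace}
\newcommand{\gsd}{\textsc{Graph Self-Duality}\xspace}
\newcommand{\msd}{\textsc{Map Self-Duality}\xspace}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Swap}{Swap}
\DeclareMathOperator{\Pair}{Pair}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Testing Mutual Duality Beyond Biconnected Graphs\\
and Map Self-Duality in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\mpd asks whether a planar graph $G$ has an embedding whose dual is
isomorphic to a second graph $H$. Angelini, Bl\"asius and Rutter proved
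that it is NP-complete, and solvable in linear time for biconnected graphs.

We extend the algorithm to graphs with cutvertices. For graphs with $n$
edges and $k$ blocks, with at most $\ell$ cutvertices per block and at most
$d$ blocks per vertex, we need $f(\ell,d)\cdot kn$ time. Neither parameter
can be dropped, since the problem is NP-complete for $\ell=2$ and also for
$d=2$, and time $f(\ell,d)\cdot n^{2-\eps}$ would refute the Strong
Exponential Time Hypothesis. For unrestricted graphs we give a
$2^{O(n/\log n)}$-time algorithm, which is optimal under the Exponential
Time Hypothesis.

We also solve the open problem posed by Angelini et al.: map self-duality
of a biconnected planar graph can be tested in linear time.
\end{abstract}

\section{Introduction}

An embedding of a connected planar graph $G$ in the sphere defines a
\emph{dual} $G^\star$, which has a vertex for each face and an edge across
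each edge of $G$. Different embeddings can have non-isomorphic duals. The
problem \mpd takes two connected planar graphs $G$ and $H$ and asks whether
$H$ is isomorphic to one of the duals of $G$. It was introduced by Angelini,
Bl\"asius and Rutter~\cite{abr}, who proved NP-completeness and gave a
linear-time algorithm for biconnected graphs. We know of no later
improvement of either result.

The difficulty thus lies in the cutvertices, and we determine which
arrangements of them are hard. Throughout, $n$ is the number of edges and
$k$ the number of blocks of each input graph. We let $\ell$ be the largest
number of cutvertices in one block and $d$ the largest number of blocks at
one vertex, taken over both graphs. We solve \mpd in time
\[
  (\ell d+2)^{O(\ell d+2)}\cdot kn .
\]
For $k=1$ this is the bound of~\cite{abr}. It stays linear for any fixed
number of blocks, and it is at most quadratic whenever the block-cutvertex
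trees have bounded degree. The problem is also fixed-parameter tractable in
the total number of cutvertices, and it can always be solved in
$2^{O(n/\log n)}$ time.

These algorithms come with lower bounds. The problem is NP-complete for
$\ell=2$ and for $d=2$, which completes a dichotomy for all bounds on $\ell$
and $d$. In both cases the Exponential Time Hypothesis (ETH)~\cite{ipz}
excludes time $2^{o(n/\log n)}$. The Strong Exponential Time Hypothesis
(SETH) excludes time $f(\ell,d)\cdot n^{2-\eps}$ for every $f$ and every
$\eps>0$.

Our starting point is a variant of Edmonds' criterion for surface
duality~\cite{edmonds}. It reduces duality of connected graphs to dualities
of blocks in which prescribed vertices lie on prescribed faces. We find
these with the dual SPQR-trees of~\cite{abr}. The subexponential algorithm
uses the technique of Bodlaender, Nederlof and van der Zanden~\cite{bnz} of
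identifying isomorphic components in a dynamic program. The SETH bound adapts
the vector gadgets and the padding by zero vectors that Abboud et
al.~\cite{abhvz} use for subtree isomorphism.

The case $H=G$ is called \gsd. The stricter problem \msd asks for an
embedding of $G$ that is isomorphic to its dual as an embedded graph, where
reflections are allowed. Servatius and Servatius~\cite{ss} studied both
notions through symmetries of the sphere and the structure of the cycle
matroid, and showed that they differ for biconnected graphs. Both problems
are NP-complete, and the complexity of \msd for biconnected graphs is the
question left open in~\cite{abr}. We give a linear-time algorithm.

\paragraph{Outline.}
Section~\ref{sec:corners} characterizes dualities of connected graphs, and
Section~\ref{sec:complexity} proves the lower bounds.
Section~\ref{sec:spqr} collects tools on SPQR-trees. We use them for \mpd in
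Section~\ref{sec:mpd} and for \msd in Section~\ref{sec:msd}.

\section{Dualities and Their Corners}\label{sec:corners}

Graphs are connected and planar, have at least one edge, and may have loops
and parallel edges. Each loop and each bridge is a block. A \emph{cutvertex}
is a vertex lying in two or more blocks, and a graph with one block is
\emph{biconnected}. We write $\delta(v)$ for the set of non-loop edges at
$v$. Over $\mathbb F_2$ these sets span the cut space, which has dimension
$|V|-1$ and is the orthogonal complement of the cycle space.

Let $\varphi\colon E(G)\to E(H)$ be a bijection. It is a \emph{duality} if,
for some embedding of $G$, an isomorphism $G^\star\to H$ takes each $e^\star$
to $\varphi(e)$. It is an \emph{algebraic duality} if it maps the cycle space
of $G$ onto the cut space of $H$. This holds exactly when $\varphi$ matches
blocks to blocks and is an algebraic duality on each of them.

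A \emph{corner} of an edge $e$ is a pair $(v,f)$, where $v$ is an end of $e$
and $f$ is an end of $\varphi(e)$. We also say that $\varphi$ \emph{realizes}
$(v,f)$. The corners of a block are those of its edges. The \emph{corner
graph} is the bipartite graph that joins each block of $G$ to its corners.
The \emph{tile} of $e=uv$ with $\varphi(e)=fg$ is a quadrilateral with
vertices labeled $u,f,v,g$ in this order, so that its sides are labeled by
corners. Two sides with the same label can be \emph{glued} by identifying
them so that the vertex labels agree.

\begin{lemma}\label{lem:criterion}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\varphi$ is a duality.
\item[(b)] $|V(G)|+|V(H)|=n+2$, and all sides of the tiles can be glued in
pairs so that the result is connected.
\item[(c)] $\varphi$ is an algebraic duality with a connected corner graph.
\end{enumerate}
\end{lemma}
\begin{proof}
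Given (a), cut the sphere along one curve from $v$ to the center of $f$ for
each angle of a face $f$ at a vertex $v$. The pieces are the tiles, and
Euler's formula gives the count in (b). Given (b), the gluing is a connected
closed surface with $n$ faces, $2n$ edges and at least $n+2$ vertices, since
every label occurs. Its Euler characteristic is at least $2$. So it is the
sphere, and each label occurs at exactly one vertex. The diagonals of the
tiles then draw $G$ and $H$ as duals.

The number of sides labeled $(v,f)$ has the parity of
$N(v,f)=\delta(v)\cap\varphi^{-1}(\delta(f))$. Hence all sides can be paired
if and only if $\varphi$ makes the two cut spaces orthogonal. By counting
dimensions, this and $|V(G)|+|V(H)|=n+2$ together say that $\varphi$ is
algebraic. As glued tiles share a corner, (b) implies (c).

Given (c), choose a gluing with as few components as possible. The tiles and
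the glued pairs form a $4$-regular graph, which has no bridge. If a label
occurred in two components, exchanging the partners in two pairs would merge
them. So each label occurs in one component only. Let $K\subseteq E(G)$ be a
component. Each $N(v,f)$ has even size and is contained in $K$ or disjoint
from it. Thus $\delta(v)\cap K$ is orthogonal to every
$\varphi^{-1}(\delta(f))$, and hence to every cycle $Z$ of $G$. So $Z\cap K$
has only even degrees, and is empty or all of $Z$. Therefore $K$ is a union
of blocks. It shares no corner with another block, so $K=E(G)$.
\end{proof}

In particular we recover Whitney's theorem that algebraic dualities of
biconnected graphs are dualities.

\begin{lemma}\label{lem:tree}
The corner graph of a duality is a tree. For each vertex $x$ of $G$ (of $H$),
the blocks that contain $x$ (whose images contain $x$) and the corners that
contain $x$ induce a subtree.
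\end{lemma}
\begin{proof}
Suppose that a cycle passes through distinct blocks and distinct corners
$(v_i,f_i)$. It yields a closed walk in the block-cutvertex tree of $G$ that
visits no block twice, so all $v_i$ are equal. Likewise all $f_i$ are equal,
a contradiction. For the second claim, the tiles around $x$ on the sphere
form a cyclic sequence in which neighbors share a corner containing $x$.
\end{proof}

\section{Complexity}\label{sec:complexity}

We reduce from \textsc{Positive 1-in-3-Sat}. An instance has $m$ clauses of
three distinct unnegated variables, and asks for an assignment with exactly
one true variable per clause. The problem is NP-complete~\cite{schaefer}. As
the standard reduction from \textsc{3-Sat} has linear size, ETH excludes
time $2^{o(m)}$~\cite{ipz}.

We need $O(m)$ pairwise non-isomorphic triconnected \emph{gadgets} with
$O(\log m)$ edges each. Take a wheel with $r\ge4$ spokes and insert a vertex
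of degree three into each triangle of a nonempty set of its triangles. An
isomorphism between two such graphs preserves the only non-triangular face,
and hence is a symmetry of the wheel. We obtain at least $(2^r-1)/2r$
isomorphism classes, so $r=O(\log m)$ suffices. Each gadget has a unique
dual, has more faces than vertices, and differs from the octahedron.

\begin{theorem}\label{thm:hard}
\mpd, \gsd and \msd are NP-complete and, under ETH, cannot be solved in
$2^{o(n/\log n)}$ time. This holds for simple graphs with $\ell=2$, and also
for simple graphs with $d=2$.
\end{theorem}
\begin{proof}
Membership in NP is clear. Both constructions below have $n=O(m\log m)$
edges, so $n/\log n=O(m)$. We start with \mpd.

\emph{The case $\ell=2$.} Give each clause $\kappa$ its own gadget
$R_\kappa$, with an edge $e_\kappa$ and an end $a_\kappa$ of it. Call the
ends of $e_\kappa^\star$ the \emph{ports} of $R_\kappa^\star$. The graph $G$
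is an octahedron with adjacent vertices $x_0,x_1$, to which we attach, for
each $\kappa$ and by the vertex $a_\kappa$, one copy of $R_\kappa$ at $x_1$
and two copies at $x_0$. The graph $H$ is a cube with a vertex $f$. For each
variable $y$ we attach a chain to $f$. It consists of one copy of
$R_\kappa^\star$ for each $\kappa\ni y$, joined port to port and starting
with a port at $f$.

Given a solution, dualize the octahedron so that $(x_0,f)$ and $(x_1,f)$ are
corners. Match the chains of true variables to the gadgets at $x_1$ and the
other chains to those at $x_0$. As $a_\kappa$ forms a corner with both ports,
the corner graph is connected, and Lemma~\ref{lem:criterion} gives a duality.
Conversely, a duality matches copies of $R_\kappa$ to copies of
$R_\kappa^\star$. Consecutive blocks of a chain are the only blocks at their
common vertex, so their preimages share a vertex by Lemma~\ref{lem:tree}.
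Thus the whole chain of $y$ comes from gadgets at one vertex $x_i$, and we
set $y=i$. Every clause gets exactly one true variable.

\emph{The case $d=2$.} The construction is inspired by rainbow matchings in
paths~\cite{lp}. We use a color for each variable $y$ and colors
$\kappa^+,\kappa^-$ for each clause. Each color has its own gadget $R$ with
an edge $e=ab$. Fix faces $p\ni a$ and $q\ni b$ of $R$ that do not contain
$e$. They are distinct, as $R$ is triconnected. A copy of $R^\star-e^\star$
is \emph{blank} if it has no marked vertex, \emph{single} if $p$ is marked,
and \emph{double} if $p$ and $q$ are marked.

For a variable $y$ occurring in $\kappa_1,\dots,\kappa_j$, take a path
$e_0,\dots,e_{2j+1}$ and mark its inner vertices. Color $e_0$ and $e_{2j+1}$
with $y$, color $e_{2i-1}$ with $\kappa_i^+$, and color $e_{2i}$ with
$\kappa_i^-$. Concatenate all paths to a cycle and replace each edge by the
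graph $R-e$ of its color. For edges of color $y$, put $a$ at the marked end.
Call the result $B$. Let $C$ be the parallel composition, at the ends of
$e^\star$, of the following copies of the graphs $R^\star-e^\star$:
\begin{itemize}
\item one single and one blank copy for each color $y$;
\item one double and two blank copies for each color $\kappa^+$;
\item two double copies and one blank copy for each color $\kappa^-$.
\end{itemize}
We obtain $G$ by attaching an octahedron to each marked vertex of $B$, and
$H$ by attaching a cube to each marked vertex of $C$.

Any vertex of the octahedron and any vertex of the cube form a corner of some
duality. So by Lemmas~\ref{lem:criterion} and~\ref{lem:tree}, $H$ is a dual of
$G$ if and only if some duality $B\to C$ realizes all pairs of a bijection
between the marked vertices. Such a duality assigns to each edge of the cycle
a copy of the same color, bijectively. Every such assignment is possible,
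with the natural duality on each gadget. (This is the standard description
of dualities by SPQR-trees, recalled as Lemma~\ref{lem:spqr}.)

A marked vertex in a copy can only be paired with an end of the corresponding
edge. Hence the edges with non-blank copies must cover every marked vertex of
the cycle exactly once. This also suffices, by pairing $a$ with $p$ and $b$
with $q$. Exactly one of $e_0,e_{2j+1}$ is non-blank. So the non-blank edges
on the path of $y$ are either $e_0,e_2,\dots,e_{2j}$ or
$e_1,e_3,\dots,e_{2j+1}$. Read the latter as $y$ being true. The numbers of
double copies of $\kappa^+$ and $\kappa^-$ then say precisely that $\kappa$
has one true variable.

\emph{Self-duality.} As in~\cite{abr}, we identify a vertex $v$ of $G$ with a
vertex $f$ of $H$, obtaining a graph $\widehat G$ with a new vertex $z$. In
the first construction we use $x_0$ and $f$. In the second we use an unmarked
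vertex of the cycle and a pole of the parallel composition. This preserves
$\ell=2$ and $d=2$, respectively. In a \textsc{Yes}-instance, the duality
constructed above realizes $(v,f)$. Then $\widehat G$ is the adhesion of a
plane graph and its dual, which is map self-dual~\cite{sc,abr}.

Conversely, let $\varphi$ be a duality $\widehat G\to\widehat G$. Every block
of $G$ has more faces than vertices; for $B$ the excess is
$2+\sum(|F(R)|-|V(R)|-1)$, summed over its gadgets. Every block of $H$ has
fewer faces than vertices. So $\varphi$ exchanges the blocks of $G$ with
those of $H$. The two groups of blocks can share only the corner $(z,z)$.
Hence the corner graph of the restriction $G\to H$ is connected, and this
restriction is a duality.
\end{proof}

\begin{theorem}\label{thm:seth}
Under SETH, for every $\eps>0$ there is a constant $d$ such that \mpd cannot
be solved in $O(n^{2-\eps})$ time for $\ell=2$ and this $d$.
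\end{theorem}
\begin{proof}
Given two lists of $N$ vectors in $\{0,1\}^D$, SETH excludes deciding in
$N^{2-\eta}D^{O(1)}$ time, for any $\eta>0$, whether they contain an
orthogonal pair with one vector from each list~\cite{williams}. Fix $r\ge2$.
By repeating vectors we may assume $N=r^h$ with $h\ge1$. We build $G$ from
the first list and $H$ from the second. Each block has a \emph{top} and a
\emph{bottom} vertex, and is attached by its top to the bottom of its parent.

A vector is represented by a chain of wheels with $4,5,\dots,D+3$ spokes, one
per coordinate. Let $w_1,w_2,\dots$ be the rim of a wheel, and $t_i$ its
triangle at $w_iw_{i+1}$. In $G$ the bottom is $w_1$, and the top is the hub
for the bit $1$ and $w_2$ for the bit $0$. In $H$ we use the dual wheel. Its
bottom is $t_1$, and its top is the outer face for the bit $1$ and $t_2$ for
the bit $0$. The natural duality realizes (top, top) and (bottom, bottom)
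unless both bits are $1$. In that case no duality realizes (top, top), as the
hub is not on the only non-triangular face.

A list of $r^j$ vectors, $j\ge1$, is represented by $2r-1$ \emph{connectors}
with a common top. A connector has $2j+1$ edges, which form a cycle in $G$
and are parallel in $H$. Split the list into $r$ equal parts. At the bottoms
of the connectors attach the representations of these parts and of $r-1$
lists of $r^{j-1}$ zero vectors. A duality of connectors realizes all pairs
of vertices. We have $\ell=2$ and $d\le2r$.

The number of edges of a block determines its level, so dualities preserve
levels. In $H$, a block meets blocks of its own or the previous level only in
its top, and blocks of the next level only in its bottom. By
Lemma~\ref{lem:tree}, all blocks at a cutvertex $v$ of $G$ therefore have one
common corner $(v,f)$. Here $f$ is the top of the images of the children and
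the bottom of the image of the parent, if there is one. Together with
Lemma~\ref{lem:criterion}, this shows that a duality exists if and only if
some isomorphism of the two rooted trees of blocks matches only orthogonal
vectors.

By induction on $j$, this happens if and only if the two lists contain an
orthogonal pair. Indeed, as $r+r>2r-1$, some part of the first list must be
matched to a part of the second. Conversely, we can match any chosen pair of
parts and match all other parts to lists of zero vectors.

The graphs have $N^{\log(2r-1)/\log r}(D\log N)^{O(1)}$ edges, and the
exponent tends to $1$ as $r$ grows.
\end{proof}

\section{SPQR-Trees and Their Symmetries}\label{sec:spqr}

The SPQR-tree~\cite{dt} of a biconnected graph with at least three edges has
a leaf, or Q-node, for each edge. The skeleton $\skel(\mu)$ of an inner node
$\mu$ has one virtual edge for each neighbor of $\mu$. It is a cycle
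(S-node), a bundle of parallel edges (P-node), or a simple triconnected graph
(R-node). The tree has linear size and can be computed in linear
time~\cite{gm}. We use the following consequence of its uniqueness for graphs
and for matroids~\cite{ce}; see also~\cite[Sections 4 and 6]{abr}.

\begin{lemma}\label{lem:spqr}
Let $G$ and $H$ be biconnected. The dualities $G\to H$ correspond to the
isomorphisms of their SPQR-trees that induce a duality on each skeleton.
These exchange S- and P-nodes, with an arbitrary bijection between their
virtual edges. They take an R-node $\mu$ to an R-node $\nu$ by an isomorphism
$\skel(\mu)^\star\to\skel(\nu)$. The isomorphisms $G\to H$ correspond to tree
isomorphisms together with isomorphisms of the skeletons that agree on the
ends of twin virtual edges.
\end{lemma}

We root each tree at its center. If the center is an edge, we subdivide it by
a \emph{dummy root} whose skeleton has two parallel edges. All maps in
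Lemma~\ref{lem:spqr} then preserve depths. For a non-root node $\mu$, the
\emph{reference edge} is the virtual edge to its parent, and its ends are the
\emph{poles} of $\mu$. Let $G_\mu$ be the graph represented by the subtree of
$\mu$, including the reference edge. Maps between such graphs, or between
their skeletons, must take reference edge to reference edge. We identify the
children of a node with their virtual edges. We write $\mu\perp\nu$ if there
is a duality between the graphs of $\mu$ and $\nu$.

A \emph{flag} of a triconnected planar graph is a mutually incident triple of
a vertex, an edge and a face. An isomorphism or duality between such graphs
acts on flags. It is determined by the image of one flag, from which it is
computed in linear time by a traversal.

\begin{lemma}\label{lem:labels}
In linear time we can compute integers $\lambda(\mu)$, $\lambda^\star(\mu)$
and $\gamma(\mu,s)$, for all non-root nodes $\mu$ of two SPQR-trees and all
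their poles $s$, such that the following hold for nodes of equal depth. We
have $\mu\perp\nu$ if and only if $\lambda^\star(\mu)=\lambda(\nu)$. We have
$\gamma(\mu,s)=\gamma(\nu,s')$ if and only if some isomorphism of their
graphs takes $s$ to $s'$.
\end{lemma}
\begin{proof}
We follow the standard algorithm for tree isomorphism~\cite{ahu}. Depth by
depth, from the leaves up, each node gets a code consisting of its type and
the following data, and the codes are numbered by radix sort.

For $\lambda$, an S- or P-node lists the labels of its children in sorted
order. An R-node takes the smallest of the four codes obtained by traversing
its embedded skeleton from a flag of the reference edge, recording vertex
numbers and labels of children. We get $\lambda^\star$ in the same way from
the dualized skeletons, and sort all these codes together. For
$\gamma(\mu,s)$, an S-node lists the labels of its children along the path
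starting at $s$, each with the pole met first. A P-node sorts the labels of
its children with pole $s$. An R-node takes the smaller of the two traversals
starting at $s$, recording each child with the pole from which it is
traversed.

Correctness follows from Lemma~\ref{lem:spqr}. The total length and the
alphabet of the codes at one depth are linear in the number of nodes at this
and the next depth.
\end{proof}

The root has no reference edge, and its skeleton can have linearly many
symmetries. We need a compact list of them.

\begin{lemma}\label{lem:sym}
Let $M,M'$ be triconnected planar graphs with $m$ edges and with integer
labels on the flags. In $O(m)$ time we can list all label-preserving
isomorphisms $M\to M'$ so that two kinds of queries take constant time:
evaluating a listed isomorphism or its inverse on a flag, and finding the
listed isomorphism, if any, that takes a given flag to another given flag.
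\end{lemma}
\begin{proof}
Ignore the labels at first. For maps on the sphere, one isomorphism and
generators of the automorphism group can be found in linear
time~\cite{hw,kmnz}. So we know the orbits of $\Gamma=\operatorname{Aut}(M)$.
The group $\Gamma$ is realized by isometries of a convex polytope~\cite{mani}.
By the classification of the finite subgroups of $O(3)$, either
$|\Gamma|\le120$, or $\Gamma$ preserves an axis and the rotations about it
form a subgroup of index at most $4$. In the second case the axis passes
through a vertex or face, whose orbit has size at most $2$.

Let $z$ be a vertex or face with a smallest orbit. The rotations about $z$
form a cyclic group $\langle\rho\rangle$ of index at most $240$. To find
$\rho$, walk around $z$ from a flag $x$ to the next flag with the same
orientation in the orbit of $x$. Choosing one flag from each
$\langle\rho\rangle$-orbit inside the $\Gamma$-orbit of $x$ gives coset
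representatives. We thus obtain $O(1)$ explicit isomorphisms $\sigma_i$ such
that the isomorphisms $M\to M'$ are the maps $\sigma_i\rho^j$.

Arrange the flags of $M$ in a table with one row per
$\langle\rho\rangle$-orbit, so that $\rho$ shifts the columns cyclically. The
map $\sigma_i\rho^j$ preserves labels if and only if the table of labels of
$M$, shifted by $j$, equals the table of labels of $M'$ pulled back by
$\sigma_i$. String matching~\cite{kmp}, with columns as letters, finds all
such $j$ in $O(m)$ time. Both queries reduce to index arithmetic in the
table.
\end{proof}

\section{Solving \mpd for Connected Graphs}\label{sec:mpd}

We first strengthen the algorithm for biconnected graphs so that it respects
prescribed corners.

\begin{lemma}\label{lem:prescribed}
Let $B,C$ be biconnected graphs with $n$ edges, and let
$(u_i,f_i)\in V(B)\times V(C)$ for $i=1,\dots,t$. In $2^{O(t)}n$ time we can
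decide whether some duality $B\to C$ realizes all these pairs.
\end{lemma}
\begin{proof}
We may assume $n\ge3$. Let $\mu\perp\nu$ be nodes of equal depth in the trees
of $B$ and $C$. Let $\mathcal F(\mu,\nu)$ be the family of all sets of
indices $i$ that a single duality $B_\mu\to C_\nu$ realizes on edges other
than the reference edge. We observe the following.
\begin{quote}
$(*)$ If $u_i$ is a pole of $\mu$ and $f_i$ is a pole of $\nu$, then every
duality $B_\mu\to C_\nu$ realizes $i$.
\end{quote}
Indeed, the set $N(u_i,f_i)$ from the proof of Lemma~\ref{lem:criterion} has
even size and contains the reference edge.

Call a node \emph{heavy} if some $u_i$ or $f_i$ is a non-pole vertex of its
graph, and \emph{light} otherwise. Each tree has at most $t$ heavy nodes at
each depth. For two light nodes, $(*)$ determines $\mathcal F$. We compute
$\mathcal F(\mu,\nu)$ bottom-up for all pairs with a heavy node, each in
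$2^{O(t)}|\skel(\nu)|$ time. As the two skeletons have equal size, this takes
$2^{O(t)}n$ time in total. Once the children of $\mu$ and $\nu$ are matched,
their dualities can be chosen independently. So the realizable sets are the
unions of one member of $\mathcal F$ from each matched pair.

If $\mu$ and $\nu$ are R-nodes, we try the at most four dualities of the
skeletons. For each one that respects $\perp$, we accumulate the unions child
by child.

If one is an S-node and the other a P-node, every bijection of the children
that respects $\perp$ is allowed. By Lemma~\ref{lem:labels}, every partial
matching that respects $\perp$ extends to such a bijection. If $u_i$ and
$f_i$ both lie in the skeletons, then $i$ is always realized by $(*)$, since
all children of the P-node have the same poles. Any other index can only be
realized in a pair with a heavy child. It therefore suffices to consider
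partial matchings in which each pair has a heavy child. We use a dynamic
program whose state is the set of heavy children used and the set of indices
realized. It scans the light children of both nodes, matching each to an
unused heavy child or skipping it, and finally adds pairs of heavy children.
There are $2^{O(t)}$ states.

It remains to match the roots. Two dummy roots admit two bijections. An
S-node and a P-node are treated as above, after comparing the multisets of
labels. For two R-nodes, Lemma~\ref{lem:sym} lists the $O(n)$ dualities $\pi$
of the skeletons that respect $\perp$. We examine each in $2^{O(t)}$ time.
Evaluating $\pi$ and $\pi^{-1}$ gives the at most $2t$ pairs with a heavy
child, and we combine their families. If $u_i$ and $f_i$ both lie in the
skeletons, then by $(*)$ the index $i$ is realized exactly when $u_i$ lies on
the face $\pi^{-1}(f_i)$. This takes constant time to test if the faces
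around each $u_i$ are marked beforehand. Roots of any other types admit no
duality.
\end{proof}

A \emph{branch} at a cutvertex $v$ is the union of the blocks in one
component of the block-cutvertex tree minus $v$. A \emph{bundle} $(P,v)$ is a
nonempty union $P$ of branches at $v$. Bundles $(P,v)$ of $G$ and $(Q,f)$ of
$H$ are \emph{compatible} if some duality $P\to Q$ realizes $(v,f)$.

\begin{lemma}\label{lem:rec}
Bundles $(P,v)$ and $(Q,f)$ are compatible if and only if there are blocks
$B$ of $P$ and $C$ of $Q$ such that the following holds. The other blocks of
$P$ and of $Q$ can be partitioned into bundles $(P_i,v_i)$ and $(Q_i,f_i)$,
$i=1,\dots,j$, with $v_i\in B$ and $f_i\in C$, such that
\begin{enumerate}
\item[(i)] $(P_i,v_i)$ and $(Q_i,f_i)$ are compatible for each $i$, and
\item[(ii)] some duality $B\to C$ realizes $(v,f)$ and all $(v_i,f_i)$.
\end{enumerate}
The same statement for $P=G$ and $Q=H$, without $(v,f)$, characterizes when
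$H$ is a dual of $G$.
\end{lemma}
\begin{proof}
Given these data, the union of the dualities is algebraic and has a connected
corner graph. So it is a duality by Lemma~\ref{lem:criterion}.

Conversely, take a duality $P\to Q$ and a block $B$ with the corner $(v,f)$,
or any block if $P=G$. Let $C$ be its image. Delete $B$ from the corner tree.
Each component that contains a block was attached to $B$ by one corner
$(v_i,f_i)$. Let $P_i$ be the union of its blocks and $Q_i$ the image of
$P_i$. By Lemma~\ref{lem:tree}, $P_i$ is connected and meets the rest of $P$
only in $v_i$. So it is a union of branches of $P$ at $v_i$ that avoid $B$.
These are also branches of $G$, since $P$ is $G$ or a bundle at a vertex of
$B$. The same holds for $Q_i$. By Lemma~\ref{lem:criterion} the restriction
$P_i\to Q_i$ is a duality, and it realizes $(v_i,f_i)$.
\end{proof}

\begin{theorem}\label{thm:main}
\mpd can be solved in $(\ell d+2)^{O(\ell d+2)}\cdot kn$ time.
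\end{theorem}
\begin{proof}
We reject if the numbers of edges or blocks differ. Otherwise we apply
Lemma~\ref{lem:rec} to all pairs of bundles, in order of increasing number of
blocks, and finally to $G$ and $H$. Each graph has at most $2^dk$ bundles.

Charge the work to the pair $(B,C)$, where we need only consider blocks of
equal size. At most $\ell2^d$ bundles contain a given block and have their
root in it. At most $\ell d$ branches hang from each of $B$ and $C$, so there
are $(\ell d+2)^{O(\ell d+2)}$ ways to partition and pair them. For each, we
look up (i) and test (ii) by Lemma~\ref{lem:prescribed} with $t\le\ell d+1$.
The sum of $|E(B)|$ over all pairs $(B,C)$ is $kn$.
\end{proof}

If there are few cutvertices, each may lie in arbitrarily many blocks.

\begin{theorem}\label{thm:cut}
\mpd can be solved in $2^{O(c^2)}n^{O(1)}$ time, where $c$ is the total
number of cutvertices of $G$ and $H$.
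\end{theorem}
\begin{proof}
Assume that both graphs have $k\ge2$ blocks. Two blocks can share a corner
only if it consists of two cutvertices, so we ignore all other corners. Call
a block \emph{inner} if it has at least two cutvertices. There are at most
$2c$ incidences between inner blocks and cutvertices. We guess which inner
blocks are matched to each other and, for each inner block, the corners of
the matched pair containing it. There are $2^{O(c^2)}$ guesses.

Every other matched pair has at most one corner, so it is a leaf of the
corner graph or isolated. The corner graph is thus connected if and only if
the guessed part is connected and every other pair has a corner in the set
$U$ of guessed corners. If there is no inner block, we let $U$ consist of the
only possible corner. For each guess with a connected guessed part,
Lemma~\ref{lem:prescribed} determines the pairs of blocks that have a duality
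realizing the required corners. It remains to test for a perfect matching.
\end{proof}

If $\ell\le1$, each graph has at most one cutvertex. So
Theorems~\ref{thm:hard}, \ref{thm:main} and~\ref{thm:cut} give a complete
classification.

\begin{corollary}
Let $\ell_0,d_0\in\{1,2,\dots,\infty\}$. For graphs with $\ell\le\ell_0$ and
$d\le d_0$, \mpd and \gsd are solvable in polynomial time if $\ell_0=1$, if
$d_0=1$, or if both bounds are finite. In all other cases they are
NP-complete.
\end{corollary}

We finally match the ETH bound of Theorem~\ref{thm:hard}.

\begin{theorem}\label{thm:subexp}
\mpd can be solved in $2^{O(n/\log n)}$ time.
\end{theorem}
\begin{proof}
We check $|V(G)|+|V(H)|=n+2$ and build a gluing as in
Lemma~\ref{lem:criterion}(b), one tile at a time. The tiles of a solution
form a planar $4$-regular graph. By recursive use of the planar separator
theorem~\cite{lt}, they can be ordered so that each prefix has at most
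$w=O(\sqrt n)$ \emph{open} sides, that is, sides glued to later tiles.

A \emph{state} records the sets $A\subseteq E(G)$ and $A'\subseteq E(H)$ of
used edges and a \emph{boundary}. The boundary consists of the labels of at
most $w$ open sides and their partition into connected components. Let $S$
and $S'$ be the vertices of $G$ and $H$ occurring in these labels. We require
that each vertex incident to both used and unused edges lies in $S\cup S'$.
Prefixes of a solution satisfy this, since the tiles around a vertex form a
cycle. A transition chooses one unused edge in each graph, and glues some
sides of their tile to open sides or to each other. It may leave a component
without open sides only if that component contains all $n$ tiles, and then we
accept. Each state has polynomially many transitions.

An \emph{$S$-bridge} is a class of edges of $G$ connected by paths with no
inner vertex in $S$. Our requirement makes $A$ a union of $S$-bridges. Two
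$S$-bridges have the same \emph{type} if an isomorphism between them fixes
their vertices in $S$. This can be tested in polynomial time~\cite{hw}. Call
two states \emph{equivalent} if they have the same boundary and use equally
many $S$-bridges and $S'$-bridges of each type. Then automorphisms of $G$ and
$H$ that fix $S$ and $S'$ pointwise carry the used edges of one state to
those of the other. They also carry accepting continuations to accepting
continuations. So we keep only one reachable state from each class.

There are $n^{O(\sqrt n)}$ boundaries. Fix one, with $S\ne\emptyset$, and a
small constant $\eta>0$. At most $n/(\eta\log n)$ of the $S$-bridges have
more than $\eta\log n$ edges, and they allow $2^{O(n/\log n)}$ choices. By
planarity, only $O(|S|)$ of the $S$-bridges have three or more vertices in
$S$, and the others have only $O(|S|)$ different sets of vertices in $S$.
There are $2^{O(s)}$ connected planar graphs with at most $s$ edges and at
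most two distinguished vertices~\cite{tutte}. For $s=\eta\log n$ and small
$\eta$ this is $O(n^{1/4})$. So the small $S$-bridges have $O(n^{3/4})$ types
and allow $(n+1)^{O(n^{3/4})}$ choices. The same holds in $H$, and there are
$2^{O(n/\log n)}$ classes in total.
\end{proof}

\section{Solving \msd for Biconnected Graphs}\label{sec:msd}

Let $G$ be biconnected. We assume $n\ge3$, as smaller cases are trivial. An
edge bijection will be called an isomorphism if it is induced by one. We
first remove the embedding from the problem.

\begin{lemma}\label{lem:square}
$G$ is map self-dual if and only if there is a duality
$\varphi\colon G\to G$ such that $\varphi^2$ is an automorphism of $G$.
\end{lemma}
\begin{proof}
A self-duality of a map exchanges vertices and faces, so its square is an
automorphism. Conversely, embed $G$ so that its face boundaries are the sets
$\varphi^{-1}(\delta(v))$. There are $n/2+1\ge3$ vertices and as many faces,
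so vertices and faces are determined by their edge sets. The map $\varphi$
takes faces to vertices. It also takes vertices to faces, because
$\varphi(\delta(v))=\varphi^{-1}(\varphi^2(\delta(v)))$. Hence it permutes the
incident triples of a vertex, an edge and a face. Every edge has two ends and
two faces, and an incident vertex and face share exactly two edges. So this
permutation preserves the adjacency of triples, and is an isomorphism between
the map and its dual.
\end{proof}

Odd powers of such a $\varphi$ have the same property, so we may assume that
its order is a power of two. We construct $\varphi$ separately on each orbit
of nodes of the SPQR-tree. Most orbits are covered by the next lemma.

\begin{lemma}\label{lem:orbit}
Let $L$ be even, and let $x_0,\dots,x_{L-1}$ be distinct nodes, indexed modulo
$L$, with $x_0\perp x_1$. Let $p_i$ be a bijection from the poles of $x_i$ to
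those of $x_{i+2}$ that extends to an isomorphism
$G_{x_i}\to G_{x_{i+2}}$. Suppose that $p_{L-2}\cdots p_2p_0$ and
$p_{L-1}\cdots p_3p_1$ are identities. Then there are dualities
$\alpha_i\colon G_{x_i}\to G_{x_{i+1}}$ such that each
$\alpha_{i+1}\alpha_i$ is an isomorphism extending $p_i$.
\end{lemma}
\begin{proof}
Choose extensions $\beta_i$ of $p_i$ for $i<L-2$. Define $\beta_{L-2}$ and
$\beta_{L-1}$ by requiring that $\beta_{L-2}\cdots\beta_2\beta_0$ and
$\beta_{L-1}\cdots\beta_3\beta_1$ are identities. They extend $p_{L-2}$ and
$p_{L-1}$. Choose any duality $\alpha_0$ and put
$\alpha_{i+1}=\beta_i\alpha_i^{-1}$. Then
$\alpha_{i+2}=\beta_{i+1}\alpha_i\beta_i^{-1}$, and so $\alpha_L=\alpha_0$.
\end{proof}

For the remaining orbits we define three properties of non-root nodes.
\begin{itemize}
\item $\Fix(\mu)$: some duality $G_\mu\to G_\mu$ has as its square an
automorphism fixing both poles.
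\item $\Swap(\mu)$: some duality $G_\mu\to G_\mu$ has as its square an
automorphism exchanging the poles.
\item $\Pair(\mu,\nu)$: there are dualities $G_\mu\to G_\nu$ and
$G_\nu\to G_\mu$ both of whose compositions are automorphisms exchanging the
poles.
\end{itemize}
All three hold for Q-nodes. The first two fail for S- and P-nodes.

Let $\mu$ and $\nu$ be R-nodes of equal depth, possibly equal. A
\emph{pairing} $\pi$ consists of dualities $\skel(\mu)\to\skel(\nu)$ and
$\skel(\nu)\to\skel(\mu)$, which are one and the same if $\mu=\nu$. It
permutes the children of $\mu$ and $\nu$, and $\pi^2$ is an automorphism of
each skeleton. We call $\pi$ \emph{admissible} if its order is a power of two
and $\pi^2$ preserves the orientation of the sphere. The latter is automatic
for $\mu=\nu$. We say that $\pi$ \emph{extends} if it is induced by dualities
between $G_\mu$ and $G_\nu$ (a single one if $\mu=\nu$) whose compositions
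are automorphisms. For the root, $G_\mu$ means $G$.

An orientation-preserving automorphism that fixes an edge of a skeleton is
either the identity or the unique \emph{half-turn} about this edge. A
half-turn fixes at most two edges, and exchanges the ends of each.

\begin{lemma}\label{lem:extend}
An admissible pairing $\pi$ extends if and only if the following hold for
every child $x$.
\begin{enumerate}
\item[(1)] $x\perp\pi(x)$.
\item[(2)] $\gamma(x,s)=\gamma(\pi^2(x),\pi^2(s))$ for both poles $s$ of $x$.
\item[(3)] If $\pi(x)=x$, then $\Fix(x)$ or $\Swap(x)$ holds, according as
$\pi^2$ fixes or exchanges the poles of $x$.
\item[(4)] If $\pi(x)\ne x$ and $\pi^2$ is the half-turn about $x$, then
$\Pair(x,\pi(x))$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
Necessity follows by restricting an extension to the children. For
sufficiency, Lemma~\ref{lem:spqr} lets us treat each orbit of children
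separately. We need dualities along the orbit whose consecutive compositions
are isomorphisms that agree with $\pi^2$ on the poles. Let the orbit of $x$
have length $L$, a power of two. If $L=1$, we use (3).

Otherwise $\pi^L$ preserves orientation and fixes every edge of the orbit.
Its actions on the two skeletons are conjugate under $\pi$. So it is the
identity on both or a half-turn on both. If it is the identity, (1) and (2)
allow us to apply Lemma~\ref{lem:orbit}. If it is a half-turn, then $L=2$.
For $\mu=\nu$ this is because a half-turn fixes at most two edges. For
$\mu\ne\nu$ it fixes the reference edge and $L/2$ further edges in each
skeleton. In either case (4) provides the dualities.
\end{proof}

\begin{lemma}\label{lem:props}
$\Fix$ and $\Swap$ can be computed for all non-root nodes in $O(n)$ time. For
distinct nodes of equal depth, $\Pair(\mu,\nu)$ can be decided in
$O(|G_\mu|+|G_\nu|)$ time.
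\end{lemma}
\begin{proof}
For $\Fix$ and $\Swap$ at an R-node $\mu$, we try the at most four
self-dualities $\pi$ of $\skel(\mu)$ that fix the reference edge. Then $\pi^2$
is the identity or the half-turn about that edge, which are the cases of
$\Fix$ and $\Swap$, respectively. So $\pi$ is admissible. Condition (4) is
void, since a child fixed by the half-turn is unique and hence fixed by
$\pi$. Working bottom-up, we test (1)--(3) in $O(|\skel(\mu)|)$ time.

For $\Pair(\mu,\nu)$ we first test $\mu\perp\nu$. If both are R-nodes, we try
the at most sixteen pairings $\pi$, keeping those for which $\pi^2$ exchanges
the poles of both nodes. A duality turns the ends of the reference edge into
its two faces, and $\pi^2$ commutes with $\pi$. So $\pi^2$ also exchanges
these faces. It is therefore the half-turn, and $\pi$ is admissible.
Condition (3) is void. Condition (4) concerns only the children fixed by the
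two half-turns, which do not depend on $\pi$. So one recursive call suffices.

Now let $\mu$ be an S-node with children $x_1,\dots,x_r$ in this order, and
let $\nu$ be a P-node with poles $s,t$. Group the children $y$ of $\nu$ by
the set $\{\gamma(y,s),\gamma(y,t)\}$. We claim that $\Pair(\mu,\nu)$ holds
if and only if
\begin{enumerate}
\item[(a)] $G_\mu$ and $G_\nu$ both have an automorphism exchanging the poles;
\item[(b)] the number of groups of odd size is $r\bmod 2$; and
\item[(c)] if $r$ is odd, $\Pair(x_{(r+1)/2},y_0)$ holds for a member $y_0$ of
the odd group.
\end{enumerate}
Members of a group have isomorphic graphs, so the choice of $y_0$ does not
matter. Condition (a) is read off from $\gamma$.

Suppose that $\alpha$ and $\alpha'$ witness $\Pair(\mu,\nu)$. Then (a) holds,
and $\alpha'\alpha$ reverses the sequence $x_1,\dots,x_r$. Its conjugate
$\alpha\alpha'$ thus acts on the children of $\nu$ as an involution with
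$r\bmod2$ fixed points, and it preserves the groups. This gives (b).
Restricting to the fixed children gives (c).

Conversely, assume (a)--(c). By (a), a group with two different
$\gamma$-values has equally many members in each orientation. With (b), the
children of $\nu$, apart from $y_0$ if $r$ is odd, split into pairs
$\{y,y'\}$ whose graphs are related by an isomorphism exchanging $s$ and $t$.
By (a), the graphs of $x_i$ and $x_{r+1-i}$ are related by an isomorphism that
agrees with the reversal of the path. The members of each pair have equal
labels $\lambda$ and $\lambda^\star$. We have $\mu\perp\nu$, and
$x_{(r+1)/2}\perp y_0$ if $r$ is odd. So the pairs of $\mu$ can be matched to
those of $\nu$ respecting $\perp$. Apply Lemma~\ref{lem:orbit} to each
resulting sequence $x_i,y,x_{r+1-i},y'$, and use (c) for the middle child.
Lemma~\ref{lem:spqr} allows arbitrary bijections between S- and P-nodes, so
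these maps assemble to witnesses of $\Pair(\mu,\nu)$.

In each case we spend time linear in the two skeletons, grouping by bucket
sort, and make at most one recursive call.
\end{proof}

\begin{theorem}\label{thm:msd}
\msd can be solved in linear time for biconnected planar graphs.
\end{theorem}
\begin{proof}
We search for $\varphi$ as in Lemma~\ref{lem:square}. It fixes the root,
which therefore cannot be an S- or a P-node.

Suppose that the root is a dummy with children $\mu$ and $\nu$. If $\varphi$
exchanges them, then $\mu\perp\nu$. Conversely, a duality $G_\mu\to G_\nu$
and its inverse combine to a duality whose square is the identity. A suitable
$\varphi$ fixing both children exists exactly when both satisfy $\Fix$ or both
satisfy $\Swap$.

If the root is an R-node, we need an admissible self-duality $\pi$ of its
skeleton that satisfies (1)--(4). By Lemma~\ref{lem:sym} we list the set $D$
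of self-dualities satisfying (1). We also list the group $A$ of automorphisms
that preserve the label $\gamma(x,s)$ of each flag with vertex $s$ and edge
$x$. Both have $O(n)$ elements, and we filter $D$ as follows.

Condition (2) says that $\pi^2\in A$. Evaluating $\pi$ twice on one flag tests
this and identifies $\pi^2$ in constant time. In the same way we compute the
squaring map on $A$. A backward search from the identity then marks the
elements of $A$ whose order is a power of two, which decides admissibility.

For (3), we look up for each child $x$ the at most four elements of $D$ that
fix $x$, and discard those that violate the condition. For (4), we look up
for each child the half-turn about it in $A$, if there is one, and record the
child there. If a half-turn receives two children $x,y$, we evaluate
$\Pair(x,y)$ once. These pairs are disjoint, so by Lemma~\ref{lem:props} this
takes $O(n)$ time in total. Now (4) takes constant time for each remaining
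$\pi$. By Lemma~\ref{lem:extend}, $G$ is map self-dual if and only if some
$\pi$ survives.
\end{proof}

\section{Conclusion}

We extended the linear-time test for \mpd from biconnected graphs to all
graphs with a bounded number of blocks, and classified the problem for all
bounds on the number of cutvertices per block and of blocks per vertex. Under
SETH the quadratic dependence on $n$ for block-cutvertex trees of bounded
degree cannot be improved by a polynomial factor uniformly in the degree.
Under ETH the general complexity is $2^{\Theta(n/\log n)}$. We also showed
that \msd takes linear time for biconnected graphs.

Two questions remain. We have not shown that the dependence on $\ell d$ in
Theorem~\ref{thm:main} is optimal. Moreover, our hardness results for $\ell=2$
and $d=2$ cover \msd, but our algorithm for it requires biconnectivity. It
would be interesting to know whether it is also tractable when $\ell$ and $d$
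are both bounded.

\end{document}
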